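# Superabsorption of light without a resolved Dicke ladder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Collective coupling allows $N$ atoms to absorb light at a rate proportional to $N^2$, but it enhances their emission equally. Existing proposals separate the two processes by resolving individual rungs of the Dicke ladder. For an interaction strength $\Lambda$ per atom and a single-atom decay rate $\gamma$, this requires spectral features of width $\Lambda/N$ and confines the effect to $N^3\lesssim\Lambda/\gamma$. Here we show that a periodic pulse sequence sustains a net absorption rate of order $N^2$ with features of width $\Lambda/\ln N$, for sizes up to $N^2\ln N\sim\Lambda/\gamma$. The sequence needs no measurement, feedback or collective trap, and it works from any initial state. We also prove that no array with bounded pair interactions and local dissipation can improve on either scaling, or on the limiting prefactor. Both results hold for the full dynamics, without a Born or secular approximation for the incident light.

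---

An ensemble much smaller than a wavelength couples to light through one collective dipole, and half way up the Dicke ladder its transition rates grow as $N^2$ [1]. Higgins *et al.* [2] proposed to use this enhancement for absorption. In their ring of atoms, interactions give each rung its own frequency. A filter or band gap isolates one transition, a collective trap removes the absorbed excitons, and feedback or periodic reinitialisation repairs leakage.

Later designs use phonons to return the ring to the ladder [3,4]. Simulations of small rings then give superlinear steady-state power, with an exponent of 1.55 reported in Ref. [4]. Kamimura *et al.* obtained quadratic power from an isolated transition of atoms with all-to-all coupling [5], and derived scaling bounds on heat currents [6]. All of these treatments use Born–Markov master equations. Experiments have observed superabsorption under coherent excitation [7,8], a different setting from the sustained capture of incoherent light considered here.

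Isolating a transition becomes harder as the ensemble grows, because the difference between adjacent transition frequencies falls as $1/N$ while their width rises as $N^2$. Here we show that no transition needs to be isolated. A pulse sequence can reverse the sign of the amplitude for emission while leaving the amplitude for absorption unchanged, so that only absorption stays resonant. Each reversal takes a time of order $\ln N$. The required spectral selectivity is therefore exponentially weaker, and we prove that it cannot be weakened further.

Several ingredients are known. Chen *et al.* [9] encode one qubit into a Greenberger–Horne–Zeilinger (GHZ) state to obtain an $N^2$ detection probability. Alternating between two quadratures is the principle of Hamiltonian amplification for oscillators [10]. Lieb–Robinson bounds [11] have been used to limit GHZ preparation and metrology [12]. Our contribution is a sustained $N^2$ flow of energy out of incoherent light, net of all emission, together with matching limits on that flow.

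Below we define the net absorption rate, describe the cycle, and state the limits. The proofs are given in the Methods.

## Results

### Net absorption

We consider $N\ge3$ two-level atoms in the small-sample limit, with $\hbar=1$, in the frame rotating at the atomic frequency. The collective operators are $J_\pm=J_x\pm iJ_y=\sum_j\sigma^j_\pm$ and $J_z=\frac12\sum_j\sigma_z^j$, where $\sigma_z=|e\rangle\langle e|-|g\rangle\langle g|$. We write $D=(N+1)/2$, so that $\|J_\pm\|\le D$.

Thermal light is equivalent to the vacuum plus a classical, circular Gaussian field $\xi(t)$ [13]. For each realisation of this field,

$$
\dot\rho=-i\big[H(t)+\sqrt\gamma\,(\xi J_++\xi^*J_-),\rho\big]+\mathcal L_{\rm rad}\rho+\sum_j\mathcal L_j(t)\rho . \tag{1}
$$

The light has a Lorentzian spectrum with peak occupation $\bar n$ and half-width $1/\tau$:

$$
\mathbb E[\xi(t)\xi^*(s)]=\bar n\,k(t-s),\qquad k(t)=\frac{e^{-|t|/\tau}}{2\tau}. \tag{2}
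$$

We treat both forms of environmental control proposed in Ref. [2], and label them by $\theta$. Let $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$.

* **Filtered light in free space** ($\theta=1$). Spontaneous emission is unsuppressed, and $\mathcal L_{\rm rad}=\gamma\mathcal D[J_-]$.
* **A cavity fed by broadband thermal light** ($\theta=0$). Here $\mathcal L_{\rm rad}\rho=-ig[J_+a+J_-a^\dagger,\rho]+(2/\tau)\mathcal D[a]\rho$ with $g^2=\gamma/2\tau$. The mode $a$ is the cavity field minus its classical thermal part, and starts in the vacuum.

The Hamiltonian $H(t)$ contains single-atom terms and pair terms $h_{jl}(t)$, including any dipolar interactions. We require only that

$$
\sum_{l\ne j}\|h_{jl}(t)\|\le\Lambda\qquad\text{for all } j,\ t. \tag{3}
$$

The Lindblad generators $\mathcal L_j$ describe traps and noise on individual atoms. Single-atom operations, including emptying an atom into its trap, may be instantaneous. The controls and the initial state are independent of $\xi$.

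Our figure of merit is the net rate $R$ at which photons are removed from the light. This is the contribution of the two optical terms in Eq. (1) to $d\langle J_z\rangle/dt$, averaged over $\xi$ and over a long time. Lower and upper bounds refer to the lower and upper limit of this average. Independent atoms achieve $R\le\gamma\bar nN$. We also use the dimensionless coupling

$$
x=\gamma D^2\tau .
$$

### Ladder superabsorbers

With ideal feedback, the rate predicted in Ref. [2] is $\gamma(\bar n-\theta)N^2/4$ to leading order in $N$. It relies on distinguishing the transition to be driven, at $\omega_{\rm good}$, from the one below it, at $\omega_{\rm bad}$. In terms of Eq. (3), their separation is $2\Lambda/(N-1)$ in Ref. [2] and $4\Lambda/(N-1)$ in Ref. [5].

This scaling is generic. Consider identical atoms with static pair interactions that conserve the number of excitons, and suppose the ladder consists of the lowest state in each manifold. At half filling, a standard sum rule argument gives

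$$
(\omega_{\rm good}-\omega_{\rm bad})\,\langle J_-J_+\rangle\le4\Lambda N . \tag{4}
$$

For a ladder of highest states, the same holds with the two frequencies exchanged. An oscillator strength of order $N^2$ thus allows a separation of order at most $\Lambda/N$. Resolving it against the linewidth $\gamma N^2$ requires $N^3\lesssim\Lambda/\gamma$, as already noted for the ring in the Supplementary Information of Ref. [2].

### The absorption cycle

Let $|0\rangle$ be the state with all atoms unexcited. We call a unitary $V$ an *amplifier* if it can be generated in a time $t_e$ subject to Eq. (3), and if

$$
\big\|V^\dagger J_\pm V|0\rangle-\alpha|1\rangle\big\|\le\beta\alpha \tag{5}
$$

for both signs. Here $|1\rangle$ is a normalised state with one exciton, $0<\alpha\le D$ is the amplified dipole, and $\beta\le1$ is an error.

Now rotate the amplifier by a quarter turn, $V'=e^{-i\pi J_z/2}Ve^{i\pi J_z/2}$. The rotation multiplies $J_\pm$ by $\pm i$, and it multiplies $|1\rangle$ by $-i$ relative to $|0\rangle$. Hence

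$$
\big\|V'^\dagger J_\pm V'|0\rangle\mp\alpha|1\rangle\big\|\le\beta\alpha . \tag{6}
$$

The absorption amplitude is the same for $V$ and $V'$, whereas the emission amplitude changes sign.

A cycle of length $T$ begins by emptying every atom into its trap. It continues with an even number of steps, each of length $t_s\ge 2t_e$. In odd steps we apply $V$, hold with the couplings off for a time $t_s-2t_e$, and apply $V^\dagger$. In even steps we use $V'$ instead. The light remains on throughout. For $t_s\ll\tau$, absorption amplitudes from successive steps add, while emission amplitudes into the illuminated band cancel.

We allow arbitrary additional noise on every atom, such as dephasing, non-radiative decay or detuning, with a generator of diamond norm at most $\Gamma$.

**Result 1.** *For $x\le1$ and any initial atomic state, the repeated cycle achieves*

$$
R\ \ge\ \gamma(\bar n-\theta)\alpha^2-\gamma(2\bar n+1)\big(3\beta\alpha^2+\eta D^2\big), \tag{7}
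$$

$$
\eta=\frac{8t_e}{t_s}+\frac{t_s^2}{12\tau^2}+\frac{2\tau}{T}+\frac{5T}{\tau}\sqrt{(\bar n+1)x}+N\Gamma T . \tag{8}
$$

*In particular, for any $0<\delta<1/2$, the cycle can be chosen with $\eta\le29\delta$ whenever*

$$
\frac{t_e}{\delta^{3/2}}\ \le\ \tau\ \le\ \min\left\{\frac{\delta^4}{\gamma(\bar n+1)D^2},\ \frac{\delta^2}{N\Gamma}\right\}. \tag{9}
$$

The filter width is now set by the speed of the amplifier. Local noise does not narrow the window (9) as long as $\Gamma\le\gamma N/4$.

### Amplifiers

**GHZ encoding.** Copy the $\sigma_x$ basis states $|\pm\rangle$ of one atom onto all the others, as in Ref. [9]. This gives

$$
\alpha=N/2,\qquad\beta=N^{-1/2}. \tag{10}
$$

On a binary tree, where each atom has at most three neighbours, it takes $t_e=(\pi/2\Lambda)\lfloor\log_2N\rfloor$. Equation (7) then approaches $\gamma(\bar n-\theta)N^2/4$ for large $N$ and small $\delta$. This is the ideal rate of Ref. [2], reached with $\tau$ of order $(\ln N)/\Lambda$. The window (9) stays open until $N^2\ln N$ is of order $\Lambda/\gamma$.

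With nearest-neighbour couplings on a $d$-dimensional cubic lattice of side $L$, the time is $t_e=(\pi d/4\Lambda)\lceil L/2\rceil$. The case $d=1$ includes the ring.

Dipolar interactions allow faster encoding. Tran *et al.* [14] showed that controllable couplings bounded by $r^{-\nu}$, with $d<\nu<2d$, perform this encoding in a time polylogarithmic in $N$. A planar dipolar array ($d=2$, $\nu=3$) satisfies Eq. (3) with $\Lambda$ independent of $N$. It therefore matches the tree up to powers of $\ln N$.

**Twisting.** Individual addressing is unnecessary if all pairs are coupled equally. Take the two-axis twisting Hamiltonian [15]

$$
H=-\frac{\Lambda}{N}(J_xJ_y+J_yJ_x), \tag{11}
$$

which satisfies Eq. (3). It can be synthesised by global pulses from a switchable $J_z^2$ coupling [16], the type of interaction used in Ref. [5]. For $2/N\le w\le1/18$, it is an amplifier with

$$
t_e=\frac{\ln(wN)}{2\Lambda},\qquad\alpha=\frac{\sqrt w\,N}{2},\qquad\beta=9w+\frac1{wN}. \tag{12}
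$$

Given $\bar n>\theta$, fix $w$ small enough, and then $\delta$ small enough, that each error term in Eq. (7) is below a quarter of the first term for large $N$. Then $R\ge\gamma(\bar n-\theta)wN^2/8$. Global control therefore achieves the same scalings as the tree, with a smaller prefactor.

### Limits

We now allow any dynamics of the form (1) that satisfies Eq. (3). Optically dark auxiliary sites may be included if they obey the same constraint. Let $b(r)$ be the largest number of sites within $r$ links of a given site, in the graph of all couplings used. Define the light-cone volume

$$
\mathcal V(t)=\min\big\{e^{6\Lambda t},\ 1+b(13\Lambda t)\big\}. \tag{13}
$$

**Result 2.** *For $\bar n\ge\theta$, every such absorber obeys*

$$
R\le\gamma(\bar n-\theta)D^2+\theta\gamma N . \tag{14}
$$

*If $R\ge\varepsilon\gamma\bar nD^2$ for some $0<\varepsilon\le1$, then*

$$
\gamma D^2\tau\le\frac2\varepsilon,\qquad
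\mathcal V\!\left(\tau\ln\frac4\varepsilon\right)\ge c_\varepsilon N,\qquad
c_\varepsilon=\frac{\varepsilon^2}{112\ln(4/\varepsilon)}. \tag{15}
$$

*Consequently, for any connectivity,*

$$
\Lambda\tau\ge\frac{\ln(c_\varepsilon N)}{6\ln(4/\varepsilon)},\qquad
D^2\ln(c_\varepsilon N)\le\frac{12\ln(4/\varepsilon)}{\varepsilon}\,\frac\Lambda\gamma . \tag{16}
$$

Equation (14) shows that the prefactor approached by GHZ encoding is the largest possible. Equation (15) says that a quadratic rate requires a signal to be able to reach a finite fraction of the atoms within the coherence time of the light. On a cubic lattice $b(r)\le(2r+1)^d$, so $\tau$ must be at least of order $N^{1/d}/\Lambda$.

Results 1 and 2 thus agree up to factors independent of $N$, $\Lambda$ and $\gamma$. The last three rows below are both attainable and optimal.

| Absorber | Widest spectral feature | Range of the $N^2$ law |
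|---|---|---|
| Resolved ladder [2,5] | $\Lambda/N$ | $N^3\lesssim\Lambda/\gamma$ |
| Cycle on a nearest-neighbour ring | $\Lambda/N$ | $N^3\lesssim\Lambda/\gamma$ |
| Cycle on a $d$-dimensional lattice | $\Lambda/N^{1/d}$ | $N^{2+1/d}\lesssim\Lambda/\gamma$ |
| Cycle on a tree, or with uniform coupling | $\Lambda/\ln N$ | $N^2\ln N\lesssim\Lambda/\gamma$ |

### Trapping and reinitialisation

One operation serves both purposes. Emptying the atoms collects the excitons, removes all accumulated errors and restores $|0\rangle$. It is local and needs no frequency selectivity.

Since $\langle J_z\rangle$ returns to the same value in every cycle, the net number of quanta delivered to the traps and control fields together equals the number absorbed, less those lost to local noise. That loss is at most $N\Gamma/2$ per unit time. The useful output is therefore at least $R-N\Gamma/2$, with the excitons supplied by the control fields already subtracted.

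## Discussion

We have shown that quadratic absorption can be sustained with spectral features of width $\Lambda/\ln N$ in place of $\Lambda/N$. The advantage over independent atoms is proportional to $N$ in this regime. Its largest value therefore rises from order $(\Lambda/\gamma)^{1/3}$ to order $[(\Lambda/\gamma)/\ln(\Lambda/\gamma)]^{1/2}$.

Two changes are needed for this gain. By Eq. (15), no control of the kind considered here lifts the cube-root limit on a nearest-neighbour ring. By Eq. (4), better connectivity does not lift it for a static ladder of extremal states. Connectivity and driving together do.

The price is coherent, time-dependent control. Superconducting qubits and Rydberg atoms are thus more natural platforms than molecular aggregates, and microwave sensing or power transfer are more natural uses than solar harvesting. We have treated the control fields as lossless work sources and have not counted the overhead of generating them. Our constants are far from optimised, so the results establish scaling laws and do not predict the size at which a given experiment would break even. Finally, Result 2 does not cover feedback that broadcasts a measurement outcome across the array faster than Eq. (3) permits.

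## Methods

### Exact absorption rate

Fix $\xi$, and let $\Phi_{t,s}$ be the propagator of Eq. (1). Using Heisenberg operators in a unitary dilation with initial state $\Psi$, define

$$
K_\uparrow(t,s)=\langle J_-(t)J_+(s)\rangle,\qquad K_\downarrow(t,s)=\langle J_+(s)J_-(t)\rangle,\qquad G=K_\uparrow-K_\downarrow .
$$

The kernels $K_\uparrow$ and $K_\downarrow$ are Hermitian, positive semidefinite and bounded by $D^2$. For $t\ge s$, the regression formula gives

$$
K_\uparrow=\mathrm{Tr}[J_-\Phi_{t,s}(J_+\rho_s)],\qquad K_\downarrow=\mathrm{Tr}[J_-\Phi_{t,s}(\rho_sJ_+)].
$$

The classical field contributes $2\sqrt\gamma\,\mathrm{Re}(i\xi^*\langle J_-\rangle)$ to $d\langle J_z\rangle/dt$. For $s<t$, Eq. (1) gives $\delta\langle J_-(t)\rangle/\delta\xi(s)=-i\sqrt\gamma\,G(t,s)$. Gaussian integration by parts [17] then shows that the mean contribution is exactly

$$
2\gamma\bar n\,\mathrm{Re}\int_0^tk(t-s)\,\mathbb E\,G(t,s)\,ds .
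$$

In free space, $\mathcal L_{\rm rad}$ contributes $-\gamma\langle J_+J_-\rangle$. In the cavity, the Langevin equation for $a$ gives

$$
a(t)\Psi=-ig\int_0^te^{-(t-s)/\tau}J_-(s)\Psi\,ds, \tag{17}
$$

so the contribution is $-2\gamma\,\mathrm{Re}\int_0^tk(t-s)K_\downarrow(t,s)\,ds$.

For a run of length $t_f$, write

$$
\{K\}=\frac1{t_f}\int_0^{t_f}\!\!\int_0^{t_f}k(t-s)\,\mathbb E\,K(t,s)\,dt\,ds .
$$

Let $m_\uparrow$ and $m_\downarrow$ be the averages of $\langle J_-J_+\rangle$ and $\langle J_+J_-\rangle$ over time and $\xi$. The mean rate over the run is

$$
R=\gamma\bar n\{K_\uparrow\}-\gamma\bar n\{K_\downarrow\}-\gamma\big[\theta m_\downarrow+(1-\theta)\{K_\downarrow\}\big]. \tag{18}
$$

The Fourier transform of $k$ lies between 0 and 1. Parseval's identity therefore gives $\{K_\downarrow\}\ge0$ and $\{K_\uparrow\}\le m_\uparrow\le D^2$. Also $m_\uparrow-m_\downarrow\le N$, since $[J_-,J_+]=-2J_z$. This proves Eq. (14).

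Equation (17) implies $\|a\Psi\|\le gD\tau=\sqrt{x/2}$, and hence

$$
\|a\Psi\|+\|a^\dagger\Psi\|\le1+\sqrt{2x}. \tag{19}
$$

Below, $\mathcal L_c$ denotes the radiative coupling of the atoms. It is $\gamma\mathcal D[J_-]$ in free space, and the commutator term of $\mathcal L_{\rm rad}$ in the cavity. We define

$$
\lambda=2gD(1+\sqrt{2x})=(\sqrt{2x}+2x)/\tau ,
$$

using the second expression in free space, and note that $\lambda\ge2\gamma D^2$.

### Rate of the cycle

Let $\Phi^0$ be the ideal propagator, which omits $\xi$, $\mathcal L_c$ and the local noise. Let $p(t)=+1$ in odd steps and $-1$ in even steps. Call a pair $(t,s)$ *regular* if both times lie in holding intervals of the same cycle.

For regular pairs, Eqs. (5) and (6) show that the ideal kernels lie within $(2\beta+\beta^2)\alpha^2\le3\beta\alpha^2$ of

$$
K_\uparrow^{\rm ref}=\alpha^2,\qquad K_\downarrow^{\rm ref}=\alpha^2p(t)p(s).
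$$

**Error within a cycle.** Every cycle starts with the atoms exactly in $|0\rangle$. Duhamel's formula reads

$$
\Phi_{t,s}-\Phi^0_{t,s}=\int_s^t\Phi_{t,u}\,\mathcal L_1(u)\,\Phi^0_{u,s}\,du,
$$

where $\mathcal L_1$ collects the omitted terms. We apply it to both propagators in the regression formula. Then $\mathcal L_1$ acts only on operators $X=A\rho^0$ or $X=\rho^0A$, where $\rho^0$ is the ideal state and $A$ is an atomic operator. We have

$$
\|\mathcal L_1X\|_1\le\|A\|\,\big(4D\sqrt\gamma\,|\xi|+\lambda+N\Gamma\big). \tag{20}
$$

In free space, the term $\lambda$ follows from $\|\gamma\mathcal D[J_-]X\|_1\le2\gamma D^2\|X\|_1$. In the cavity, factor $\rho^0=\sqrt{\rho^0}\sqrt{\rho^0}$ and use the Cauchy–Schwarz inequality with Eq. (19). That estimate also holds for $\rho^0$, because the cavity only decays under $\Phi^0$.

Propagators contract the trace norm, and $\mathbb E|\xi|\le\sqrt{\bar n/2\tau}$. For regular pairs, the mean difference between each exact kernel and its ideal value is therefore at most

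$$
D^2\left[\frac T\tau\big(2\sqrt{2\bar nx}+\sqrt{2x}+2x\big)+N\Gamma T\right]
\le D^2\left[\frac{5T}\tau\sqrt{(\bar n+1)x}+N\Gamma T\right]. \tag{21}
$$

The last step uses $x\le1$ and $8+(2+\sqrt2)^2<25$.

**Irregular pairs.** Here we use only $|K-K^{\rm ref}|\le2D^2$. In the average $\{\cdot\}$, pairs with either time outside a holding interval have weight at most $4t_e/t_s$. Each cycle boundary contributes $2\int_0^\infty\!\int_0^\infty k(t+s)\,dt\,ds=\tau$ to the double integral, so pairs in different cycles have weight at most $\tau/T$.

**Reference kernels.** As $t_f\to\infty$, we have $\{K_\uparrow^{\rm ref}\}\to\alpha^2$. The convolution $y=k*p$ solves $y-\tau^2y''=p$. At time $u$ from the centre of a step it equals $p\,[1-\cosh(u/\tau)/\cosh(t_s/2\tau)]$. Hence

$$
\{K^{\rm ref}_\downarrow\}\to\alpha^2\left[1-\frac{2\tau}{t_s}\tanh\frac{t_s}{2\tau}\right]\le D^2\frac{t_s^2}{12\tau^2}.
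$$

Put $\Xi=3\beta\alpha^2+\eta D^2$. In the long-time limit, these estimates give

$$
\{K_\uparrow\}\ge\alpha^2-\Xi,\qquad\{K_\downarrow\}\le\Xi,\qquad m_\downarrow\le\alpha^2+\Xi .
$$

The third inequality uses the same estimates at $t=s$. Substitution into Eq. (18) proves Eq. (7).

Under Eq. (9), choose $t_s=t_e/\delta$, and let $T$ be the smallest multiple of $2t_s$ that is at least $\tau/\delta$. Then $T\le3\tau/\delta$. The five terms of Eq. (8) are at most $8\delta$, $\delta/12$, $2\delta$, $15\delta$ and $3\delta$, which completes the proof of Result 1.

### GHZ encoding

Rotate all atoms except the first into $|+\rangle$, and apply controlled-NOT gates in the $\sigma_x$ basis outwards from the first atom. The result is

$$
V|\pm\rangle|g\cdots g\rangle=|\pm\rangle^{\otimes N}.
$$

Thus $V^\dagger J_xV|0\rangle=(N/2)|1\rangle$, with $|1\rangle=|eg\cdots g\rangle$. The operator $J_y$ flips one atom in this basis. For $N\ge3$ the $2N$ resulting product states are orthogonal, so $\|J_yV|0\rangle\|=\sqrt N/2$. This proves Eq. (10).

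Up to single-atom rotations, each gate is $e^{i\pi\sigma_x\sigma_x/4}$ and takes a time $\pi/4\Lambda$. Gates on disjoint pairs run in parallel. A binary tree needs two rounds per level. A lattice needs $\lceil L/2\rceil$ rounds per axis, starting from its centre.

On the tree, permanent flip-flop couplings $(\Omega/2)(\sigma_x\sigma_x+\sigma_y\sigma_y)$ with $\Omega=\Lambda/3$ also suffice, in the limit of rapid refocusing pulses. By choosing a Pauli operator for each atom, working outwards from the root, we can set the signs of both terms on every link independently. Alternating between two such frames retains any chosen set of terms, which gives each gate in a time $\pi/2\Omega$.

During an odd hold, pairs of $\sigma_x$ pulses on one sublattice cancel the $\sigma_y\sigma_y$ terms. The states $|\pm\rangle^{\otimes N}$ are degenerate eigenstates of the remaining coupling and are eigenstates of the pulses. Equation (5) therefore holds for the ideal propagator throughout the hold, which is all that the proof above uses. Even holds follow by rotation.

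### Twisting

Let $|m\rangle$ be the symmetric state with $m$ excitons, and let $\hat m=J_z+N/2$. Write $V_t=e^{-iHt}$ and $\psi(t)=V_t|0\rangle$, with $H$ from Eq. (11).

We first bound the number of excitons. Put $z=m+\frac12$ and $f(z)=z^3+5z+1$. The Hamiltonian connects $m$ to $m\pm2$, with $|\langle m+2|H|m\rangle|\le\Lambda(z+1)/2$. Using $2|\psi_m\psi_{m+2}|\le|\psi_m|^2+|\psi_{m+2}|^2$, we bound $d\langle f\rangle/dt$ by a sum over $m\ge 0$ in which $|\psi_m|^2$ has coefficient, for $m\ge1$, at most

$$
\frac\Lambda2\Big[(z+1)\big(f(z+2)-f(z)\big)+(z-1)\big(f(z)-f(z-2)\big)\Big]=6\Lambda(z^3+5z)\le6\Lambda f(z).
$$

For $m=0$ only the first term is present, and it equals $153\Lambda/8<6\Lambda f(\frac12)$. Since $f(\frac12)<4$, we obtain $\langle z^3\rangle\le4e^{6\Lambda t}$.

The operators $\hat mJ_\pm+J_\pm\hat m$ shift $m$ by one, with squared matrix elements at most $N(2m+1)^2(m+1)\le8Nz^3$. It follows that

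$$
\|(\hat mJ_\mu+J_\mu\hat m)\psi(t)\|\le6\sqrt N\,e^{3\Lambda t},\qquad\mu=x,y. \tag{22}
$$

The exact Heisenberg equations are

$$
\dot J_x=\Lambda J_x-\frac\Lambda N(\hat mJ_x+J_x\hat m),\qquad
\dot J_y=-\Lambda J_y+\frac\Lambda N(\hat mJ_y+J_y\hat m).
$$

Apply them to $|0\rangle$, integrate, and use Eq. (22) with $J_x|0\rangle=(\sqrt N/2)|1\rangle$. This gives

$$
\Big\|V_t^\dagger J_xV_t|0\rangle-\frac{\sqrt N}2e^{\Lambda t}|1\rangle\Big\|\le\frac{3e^{3\Lambda t}}{\sqrt N},\qquad
\big\|V_t^\dagger J_yV_t|0\rangle\big\|\le\frac{\sqrt N}2e^{-\Lambda t}+\frac{3e^{3\Lambda t}}{2\sqrt N}.
$$

At $e^{2\Lambda t}=wN$, the right-hand sides are $6w\alpha$ and $(1/wN+3w)\alpha$. Their sum proves Eq. (12).

### Light cone

We derive the form of the Lieb–Robinson bound [11] that we need, which is independent of the strength of all single-site terms.

For an operator $O$, let $q_j(O)$ be its distance in operator norm from the operators that act trivially on site $j$. Then $\|[O,\sigma_\pm^j]\|\le2q_j$. Let $O_j$ be a closest such operator, and let $E_l$ be the normalised partial trace over site $l$. The operator $E_lO_j$ is trivial on both sites, and

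$$
\|O-E_lO_j\|\le\|O-O_l\|+\|E_l(O_l-O)\|+\|E_l(O-O_j)\|\le q_j+2q_l .
$$

Hence $\|[h_{jl},O]\|\le2\|h_{jl}\|(q_j+2q_l)$.

First omit $\mathcal L_c$. Let $O(u)$ be the Heisenberg evolution of $O$ over the interval $[t-u,t]$. If the couplings to site $j$ are also removed, the evolution is a contraction that preserves triviality on $j$, so it cannot increase $q_j$. This remains true for arbitrary single-site pulses and dissipation, and for any $\xi$. Restoring those couplings by Duhamel's formula gives

$$
q_j(u)\le q_j(0)+2\int_0^u\sum_l\|h_{jl}\|\,\big(q_j+2q_l\big)\,du' .
$$

Take $O=\sigma_-^i$. Summing over $j$ and applying Grönwall's inequality yields $\sum_jq_j\le e^{6\Lambda u}$.

Summing instead with weights $e^{{\rm dist}(i,j)}$, and using $2(1+2e)<13$, yields $\sum_je^{{\rm dist}(i,j)}q_j\le e^{13\Lambda u}$. Sites further than $13\Lambda u$ from $i$ then contribute at most one in total to $\sum_jq_j$, and each remaining site contributes at most one. Thus $\sum_jq_j\le\mathcal V(u)$. Summing over $i$ gives, for $O=J_-$,

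$$
\|[O(u),J_\pm]\|\le2N\mathcal V(u). \tag{23}
$$

Now restore $\mathcal L_c$. A second use of Duhamel's formula gives

$$
G(t,s)=\mathrm{Tr}\big(\rho_s[O(t-s),J_+]\big)+\int_s^t\big\langle[Y(u),J_+(s)]\big\rangle\,du ,
$$

where $Y(u)$ is the operator $\mathcal L_c^\dagger O(t-u)$ in the full Heisenberg picture at time $u$. Explicitly,

$$
\mathcal L_c^\dagger O=\frac\gamma2\big(J_+[O,J_-]+[J_+,O]J_-\big)
\quad\text{or}\quad
ig\big([J_+,O]a+[J_-,O]a^\dagger\big)
$$

in free space and in the cavity respectively. The integrand is at most $D(\|Y\Psi\|+\|Y^\dagger\Psi\|)$. By Eqs. (19) and (23), this is at most $2N\mathcal V(t-s)\lambda$ in both cases. Therefore

$$
|G(t,s)|\le2N\,\mathcal V(|t-s|)\,\big(1+\lambda|t-s|\big).
$$

In Eq. (18), use this bound for $|t-s|\le t_0$, use $|G|\le2D^2$ otherwise, and drop the last term, which is not positive. For every $t_0\ge0$,

$$
R\le2\gamma\bar n\Big[N\mathcal V(t_0)(1+\lambda t_0)+D^2e^{-t_0/\tau}\Big]. \tag{24}
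$$

The supply of photons gives a second bound. In free space the instantaneous net rate is

$$
|\xi|^2-\big\langle(\xi-i\sqrt\gamma J_-)^\dagger(\xi-i\sqrt\gamma J_-)\big\rangle\le|\xi|^2,
$$

so $R\le\bar n/2\tau$. In the cavity, photons enter at the net rate $(2/\tau)(\bar n-n_c)$, where $n_c\ge0$ is the total cavity occupation. In both cases $R\le2\bar n/\tau$.

Suppose now that $R\ge\varepsilon\gamma\bar nD^2$. The supply bound gives $x\le2/\varepsilon$, and hence $\lambda\tau\le6/\varepsilon$. Choose $t_0=\tau\ln(4/\varepsilon)$, so that $1+\lambda t_0\le(7/\varepsilon)\ln(4/\varepsilon)$. Equation (24) becomes

$$
\frac{\varepsilon D^2}2\le\frac{14}\varepsilon\ln\!\left(\frac4\varepsilon\right)N\,\mathcal V(t_0).
$$

With $D^2\ge N^2/4$, this proves Eq. (15). Equation (16) follows from $\mathcal V(t_0)\le e^{6\Lambda t_0}$, which completes the proof of Result 2.

### Sum rule

This is the double-commutator argument familiar from the theory of superfluids [18]. Let $H_S=\omega_AJ_z+\sum_{j<l}h_{jl}$ commute with $J_z$, and let $E_M$ be its lowest energy at $J_z=M$. Set $\omega_{\rm good}=E_1-E_0$ and $\omega_{\rm bad}=E_0-E_{-1}$, and define $H'=H_S-\omega_{\rm bad}J_z-E_0$.

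In the lowest state with $M=0$,

$$
\langle[J_-,[H',J_+]]\rangle=\langle J_-H'J_+\rangle+\langle J_+H'J_-\rangle\ge(\omega_{\rm good}-\omega_{\rm bad})\langle J_-J_+\rangle .
$$

The term proportional to $J_z$ contributes nothing to the left-hand side, because $\langle J_z\rangle=0$. Each pair contributes at most $8\|h_{jl}\|$, since $\|\sigma^j_\pm+\sigma^l_\pm\|=\sqrt2$. The total is at most $4\Lambda N$, which proves Eq. (4). Replacing $H_S$ by $-H_S$ covers ladders of highest states.
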